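\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Excedance set asymptotics from real zeros]{A short proof of the asymptotics of the extremal excedance set statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $[b^{r-1}a^s]$ be the number of permutations $\sigma$ of $\{1,\dots,r+s\}$ such that $\sigma(i)>i$ exactly when $i<r$. De Andrade, Lundberg and Nagle found the asymptotics of this number for $r,s\to\infty$ in a sector around the diagonal, using the multivariate singularity analysis of Pemantle and Wilson. We give a short, self-contained proof in one variable. The number $[b^{r-1}a^s]$ is the constant term of a Laurent polynomial whose zeros are negative by Rolle's theorem. It can therefore be estimated from the value and two derivatives of that polynomial at one positive point. The proof covers every sector, with relative error $O(1/s)$, so it also gives the stronger form of the theorem due to Khera, Lundberg and Melczer.
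\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the two main theorems of de Andrade, Lundberg and Nagle~\cite{ALN} (Theorems~\ref{thm:diag} and~\ref{thm:multivar} below). They count, asymptotically, the permutations whose excedances fill an initial interval. We begin with the notation needed to state them.

\subsection{Preliminaries}
Let $\sigma$ be a permutation of $[n]=\{1,\dots,n\}$. A position $i$ with $\sigma(i)>i$ is an \emph{excedance}. The \emph{excedance word} of $\sigma$ has length $n-1$, with the letter $b$ at each excedance and the letter $a$ elsewhere. The number of permutations with excedance word $w$ is written $[w]$. Thus $[b^{r-1}a^s]$ counts the permutations of $[r+s]$ whose excedances are $1,\dots,r-1$.

Ehrenborg and Steingr\'{\i}msson~\cite{EhrSt} proved that no word is more frequent than $b^{\lfloor (n-1)/2\rfloor}a^{\lceil (n-1)/2\rceil}$. This led Clark and Ehrenborg~\cite{ClEhr} to the following question.

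\begin{quest}\label{Q}
How does $[b^{\lfloor (n-1)/2\rfloor}a^{\lceil (n-1)/2\rceil}]$ grow with $n$?
\end{quest}

\subsection{Historical remark}
Question~\ref{Q} was answered in~\cite{ALN} as a consequence of a bivariate formula, valid in a particular sector around $r=s$. The proof applies the smooth point theorem of Pemantle and Wilson~\cite{PemWil} to the generating function $e^{-y}/(e^{-x}+e^{-y}-1)$. Khera, Lundberg and Melczer~\cite[Section~4]{KLM} simplified the verification of the main hypothesis of that theorem, the strict minimality of a critical point. They obtained the formula in every sector, with relative error $O(1/s)$. In both papers the estimate itself comes from the Pemantle--Wilson theorem, whose proof localizes a double Cauchy integral, takes a residue, and evaluates a saddle point integral. Recent work on the related problem of counting acyclic orientations of complete multipartite graphs with a fixed number of parts~\cite{CLR,Sun} uses the same theory.

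There is also an older method, due to Lov\'asz and Vesztergombi~\cite{LV} and revisited in~\cite[Section~2]{KLM}. It treats closely related sums of squares by Parseval's identity, a contour shift and Laplace's method. In those papers it is confined to the diagonal.

\subsection{Main Results}
The answer to Question~\ref{Q} is as follows. It appears in~\cite{ALN} with $o(1)$ as the error term.

\begin{thm}[de Andrade, Lundberg, Nagle~\cite{ALN}]\label{thm:diag}
As $n\to\infty$,
$$
\left[b^{\lfloor (n-1)/2\rfloor}a^{\lceil (n-1)/2\rceil}\right]
=\left(\frac{1}{2\log 2\,\sqrt{1-\log 2}}+O\Big(\frac1n\Big)\right)\left(\frac{1}{2\log 2}\right)^n n!.
$$
\end{thm}

The bivariate formula involves two functions of positive arguments,
$$
Q(x,y)=xye^{-x-y}\left[ye^{-y}+xe^{-x}-xy(e^{-y}+e^{-x})\right],
\qquad
f(x)=\frac{(1-e^x)\log(1-e^{-x})}{x}.
$$
We need the following fact from~\cite{ALN}, of which the Appendix gives a shorter proof.

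\begin{fact}\label{fact}
The function $f$ is strictly decreasing and maps $(0,\infty)$ onto $(0,\infty)$.
\end{fact}

For $0<\eps<1$, let $S_\eps$ be the \emph{sector} of pairs $(r,s)$ of positive integers with $\eps\le s/r\le 1/\eps$.

\begin{thm}[\cite{ALN,KLM}]\label{thm:multivar}
Fix $0<\eps<1$. For $(r,s)\in S_\eps$, put $x=f^{-1}(s/r)$ and $y=f^{-1}(r/s)$. Then, uniformly as $r,s\to\infty$ in $S_\eps$,
\begin{equation}\label{eq:main}
[b^{r-1}a^s]=r!\,s!\left(e^{-y}+O(s^{-1})\right)\frac{1}{\sqrt{2\pi}}\,x^{-r}y^{-s}\sqrt{\frac{ye^{-y}}{sQ(x,y)}}.
\end{equation}
\end{thm}

\noindent Theorem~1.3 of~\cite{ALN} is the case $\eps=f(1)\approx0.788$, with the weaker error term $O(s^{-1/2})$. The form above is that of~\cite{KLM}. Sections~\ref{sec:multivar} and~\ref{sec:diag} contain the proofs of Theorems~\ref{thm:multivar} and~\ref{thm:diag}, respectively.

\subsection{Reduction to one variable}
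Let $S(m,k)$ be the number of partitions of $[m]$ into $k$ blocks. For $m\ge0$ and $r,s\ge1$, define
$$
P_m(t)=\sum_{k=1}^{m+1}(k-1)!\,S(m+1,k)\,t^k,
\qquad
W_{r,s}(t)=\frac{P_r(t)\,P_s(1/t)}{1+t}.
$$
The proof rests on the following lemma, which is proved in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:W}
$\,$
\begin{enumerate}
\item $P_0(t)=t$ and $P_{m+1}(t)=t(1+t)P_m'(t)$.
\item $W_{r,s}(t)=c\,t^{-d}\prod_j(t+\alpha_j)$ for some $c>0$, some $d\in\Z$ and finitely many $\alpha_j>0$.
\item The constant term of $W_{r,s}$ is $[b^{r-1}a^s]$.
\end{enumerate}
\end{lemma}

For example, $W_{2,2}(t)=(t+2t^2)(t^{-1}+3t^{-2}+2t^{-3})$ has constant term $7=[ba^2]$.

The lemma says that, after normalization, $[b^{r-1}a^s]$ is the probability that independent biased coins show exactly $d$ heads. To estimate such a probability near the mean, one needs only the mean and the variance. This replaces both the Pemantle--Wilson theorem and the study of the complex zeros of $e^{-x}+e^{-y}-1$. Apart from calculus, we use without proof only the recurrence for $S(m,k)$, the partial fraction expansion of $1/(e^x-1)$ and, for Theorem~\ref{thm:diag}, Stirling's formula.

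The ingredients are known. Statement~(3) is a rewriting of an exact formula of Clark and Ehrenborg~\cite{ClEhr}, and reading that formula as a constant term is an off-diagonal version of the Parseval step in~\cite{LV}. The passage from real zeros to coin tossing is Harper's method~\cite{Harper}; see also Bender~\cite{Bender} and Pitman~\cite{Pitman}. The closest argument is that of Gawronski, Littlejohn and Neuschel~\cite{GLN}, who combine real zeros with the expansion~\eqref{eq:poles} below to prove a local limit theorem for the numbers $k!\,S(m,k)$. Our contribution is to apply this method to the product $W_{r,s}$, at a point chosen according to $s/r$. This estimates the whole Clark--Ehrenborg sum at once, with no need to estimate its terms.

\section{Proof of Lemma~\ref{lem:W}}\label{sec:lemma}

\subsection{Proof of Lemma~\ref{lem:W}: Statements (1) and (2)}
Statement~(1) is the recurrence $S(m+2,k)=kS(m+1,k)+S(m+1,k-1)$, multiplied by $(k-1)!\,t^k$ and summed over $k$. By Rolle's theorem and induction, all zeros of $P_m$ and $P_m'$ lie in $[-1,0]$. Hence
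\begin{equation}\label{eq:W}
W_{r,s}(t)=tP_{r-1}'(t)\,P_s(1/t)
\end{equation}
is a Laurent polynomial with nonnegative coefficients whose nonzero zeros are negative real numbers. This is Statement~(2). \qed

\subsection{Proof of Lemma~\ref{lem:W}: Statement (3)}
By~\eqref{eq:W}, Statement~(3) is the Clark--Ehrenborg formula
\begin{equation}\label{eq:CE}
[b^{r-1}a^s]=\sum_{k\ge1}k!\,S(r,k)\cdot(k-1)!\,S(s+1,k).
\end{equation}
We include a proof by rook placements. There are $S(m,k)$ ways to place $m-k$ non-attacking rooks on the staircase $T_m=\{(i,j):1\le i<j\le m\}$. The classical bijection puts a rook at $(i,j)$ when $i$ and $j$ are consecutive elements of a block.

A permutation $\sigma$ of $[r+s]$ has excedance word $b^{r-1}a^s$ exactly when each rook $(i,j)=(i,\sigma(i))$ lies in one of the four disjoint boards
$$
B_1=\{i<j\le r\},\qquad B_2=\{r<j\le i\},\qquad B_3=\{i<r<j\},\qquad B_4=\{j\le r\le i\}.
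$$
Here $B_1=T_r$, and $(i,j)\mapsto(j-r,\,i-r+1)$ identifies $B_2$ with $T_{s+1}$. Suppose that $B_1$ holds $r-k$ rooks. Counting the rows $i<r$ shows that $B_3$ holds $k-1$ rooks, and counting the columns $j>r$ then shows that $B_2$ holds $s+1-k$. So $B_1$ and $B_2$ can be filled in $S(r,k)S(s+1,k)$ ways. The unattacked cells of $B_3$ and $B_4$ then form squares of sides $k-1$ and $k$ with no row or column in common, and these can be filled in $(k-1)!\,k!$ ways. This proves~\eqref{eq:CE}. \qed

\section{Proof of Theorem~\ref{thm:multivar}}\label{sec:multivar}

There are three steps. We first estimate the constant term of any Laurent polynomial with negative zeros, in terms of its value and two derivatives at a point $t=e^\tau$. We then compute these three quantities for $P_m$. Finally, we choose $\tau$. Throughout, $D$ denotes $d/d\tau$.

\subsection{A local limit lemma}
The following lemma is a form of the classical local limit theorem for coin tossing. We give the usual Fourier proof in full.

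\begin{lemma}\label{lem:llt}
Let $W(t)=c\,t^{-d}\prod_j(t+\alpha_j)$ be a finite product with $c,\alpha_j>0$ and $d\in\Z$. Given $\tau\in\R$, put $\mu=D\log W(e^\tau)$ and $v=D^2\log W(e^\tau)$. If $v\ge1$, then the constant term of $W$ is
$$
\frac{W(e^\tau)}{\sqrt{2\pi v}}\left(1+O\Big(\frac{1+\mu^2}{v}\Big)\right),
$$
where the implied constant is absolute.
\end{lemma}

\begin{proof}
Put $p_j=e^\tau/(e^\tau+\alpha_j)$ and $q_j=1-p_j$, so that $\mu=\sum_jp_j-d$ and $v=\sum_jp_jq_j$. Let
$$
\phi(\theta)=\frac{W(e^{\tau+i\theta})}{W(e^\tau)}=e^{-id\theta}\prod_j(q_j+p_je^{i\theta})
\qquad\text{for }|\theta|\le\pi,
$$
and let $\phi(\theta)=0$ for $|\theta|>\pi$. The constant term of $W$ equals $\frac1{2\pi}W(e^\tau)\int_\R\re\phi(\theta)\,d\theta$. For $|\theta|\le\pi$ we have $|q_j+p_je^{i\theta}|^2=1-4p_jq_j\sin^2(\theta/2)\le\exp(-4p_jq_j\theta^2/\pi^2)$. Therefore
\begin{equation}\label{eq:gauss}
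|\phi(\theta)|\le e^{-v\theta^2/5}\qquad\text{for all }\theta\in\R.
\end{equation}

For $|\theta|\le1$, each factor $q_j+p_je^{i\theta}$ has real part greater than $1/2$. On this interval we may thus write $\phi=e^h$ with $h$ smooth, where
$$
h(0)=0,\qquad h'(0)=i\mu,\qquad h''(\theta)=-\sum_jp_jq_j\,\frac{e^{i\theta}}{(q_j+p_je^{i\theta})^2}.
$$
In particular $h''(0)=-v$, and the third and fourth derivatives of $h$ are $O(v)$. Since $\re h$ is even and $\im h$ is odd, Taylor's theorem gives
$$
\re h=-v\theta^2/2+O(v\theta^4),\qquad \im h=\mu\theta+O(v|\theta|^3).
$$
Now $\re\phi=e^{\re h}\cos(\im h)$. Using~\eqref{eq:gauss} and the inequalities $1-\cos u\le u^2/2$ and $|e^u-e^w|\le|u-w|\max(e^u,e^w)$, we obtain
\begin{equation}\label{eq:compare}
\re\phi(\theta)-e^{-v\theta^2/2}=O\left((\mu^2\theta^2+v\theta^4+v^2\theta^6)\,e^{-v\theta^2/5}\right).
\end{equation}
For $|\theta|>1$ the same estimate follows directly from~\eqref{eq:gauss}, because $v\theta^4\ge1$. Integrating~\eqref{eq:compare} over $\R$ gives $\int_\R\re\phi(\theta)\,d\theta=\sqrt{2\pi/v}+O((1+\mu^2)v^{-3/2})$, as required.
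\end{proof}

\subsection{The polynomials $P_m$ on the positive axis}
From now on, $x$ and $y$ denote the following functions of $\tau\in\R$, and we abbreviate $e^{-x}$ and $e^{-y}$:
\begin{equation}\label{eq:coords}
x=\log(1+e^{-\tau}),\qquad y=\log(1+e^{\tau}),\qquad p=e^{-x},\qquad q=e^{-y}.
\end{equation}
Then $p+q=1$, $Dx=-q$ and $Dy=p$. Replacing $\tau$ by $-\tau$ exchanges $(x,p)$ with $(y,q)$. Since $q/p=e^x-1>x$, and likewise $p/q>y$, we have
\begin{equation}\label{eq:Delta}
\Delta:=\Big(\frac qx-p\Big)+\Big(\frac py-q\Big)=\frac qx+\frac py-1>0.
\end{equation}
In this notation, the definitions of $Q$ and $f$ read
\begin{equation}\label{eq:Qf}
Q(x,y)=x^2y^2pq\,\Delta,\qquad f(x)=\frac{qy}{px}=\frac1{f(y)}.
\end{equation}

\begin{lemma}\label{lem:P}
Let $L_m=P_m(e^\tau)$. As $m\to\infty$, uniformly for $\tau$ in any bounded interval,
$$
L_m=\frac{m!}{x^{m+1}}\left(1+O(m^{-2})\right),\qquad
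D\log L_m=\frac{mq}{x}+O(1),
$$
and
$$
D^2\log L_m=\frac{mq}{x}\Big(\frac qx-p\Big)+O(1).
$$
\end{lemma}

\begin{proof}
Statement~(1) of Lemma~\ref{lem:W} says that $DL_m=qL_{m+1}$, that is, $L_{m+1}=-dL_m/dx$. Euler's partial fraction expansion gives
$$
L_0=e^\tau=\frac1{e^x-1}=-\frac12+\frac1x+\sum_{j\ge1}\left(\frac1{x+2\pi ij}+\frac1{x-2\pi ij}\right).
$$
Differentiating $m\ge1$ times, we find
\begin{equation}\label{eq:poles}
L_m=m!\sum_{j\in\Z}(x+2\pi ij)^{-m-1}.
\end{equation}
Relative to the term $j=0$, the other terms contribute at most $\sum_{j\ne0}(1+4\pi^2j^2/x^2)^{-(m+1)/2}$. Since $x$ is bounded, this is exponentially small in $m$, which proves the first estimate.

It follows that $R_m:=L_{m+1}/L_m=(m+1)/x+O(1/m)$. The other two estimates come from substituting this into the identities
$$
D\log L_m=qR_m,\qquad
D^2\log L_m=qR_m\cdot D\log(qR_m)=qR_m\,\big(q(R_{m+1}-R_m)-p\big).
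$$
The second identity uses the first, together with $D\log q=-p$.
\end{proof}

\subsection{Deriving Theorem~\ref{thm:multivar} from Lemmas~\ref{lem:llt} and~\ref{lem:P}}
Lemma~\ref{lem:llt} gives relative error $O(1/v)$ whenever $\mu$ is bounded. This leaves some freedom in the choice of $\tau$, which we record for use in Section~\ref{sec:diag}.

\begin{prop}\label{prop}
Fix $T>0$, and let $x,y,p,q$ be as in~\eqref{eq:coords}. Then~\eqref{eq:main} holds as $r,s\to\infty$, uniformly over all $r,s,\tau$ such that
\begin{equation}\label{eq:balance}
|\tau|\le T\qquad\text{and}\qquad\left|\frac{rq}{x}-\frac{sp}{y}\right|\le1.
\end{equation}
\end{prop}

\begin{proof}
For $|\tau|\le T$, the quantities $x,y,p,q,\Delta$ lie between two positive constants. In particular, \eqref{eq:balance} gives $r=\Theta(s)$. We apply Lemma~\ref{lem:llt} to $W=W_{r,s}$, for which
$$
W(e^\tau)=q\,P_r(e^\tau)\,P_s(e^{-\tau}).
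$$
The first two derivatives of $\log q$ are $-p$ and $-pq$, which are bounded. So Lemma~\ref{lem:P}, used at $\tau$ and at $-\tau$, gives together with~\eqref{eq:balance}
\begin{align*}
W(e^\tau)&=\frac{r!\,s!\,q}{x^{r+1}y^{s+1}}\left(1+O(s^{-2})\right),\\
\mu&=\frac{rq}{x}-\frac{sp}{y}+O(1)=O(1),\\
v&=\frac{rq}{x}\Big(\frac qx-p\Big)+\frac{sp}{y}\Big(\frac py-q\Big)+O(1)=\frac{sp\Delta}{y}+O(1).
\end{align*}
Thus $v=\Theta(s)$, and Lemmas~\ref{lem:W} and~\ref{lem:llt} yield
\begin{equation}\label{eq:final}
[b^{r-1}a^s]=\frac{r!\,s!\,q}{x^{r+1}y^{s+1}}\sqrt{\frac{y}{2\pi sp\Delta}}\,\left(1+O(s^{-1})\right).
\end{equation}
Since $q=e^{-y}$ and $Q(x,y)=x^2y^2pq\,\Delta$, this is~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multivar}]
Given $(r,s)\in S_\eps$, choose $\tau$ so that $x=f^{-1}(s/r)$. By Fact~\ref{fact}, $x$ lies between $f^{-1}(1/\eps)$ and $f^{-1}(\eps)$, so $\tau=-\log(e^x-1)$ is bounded in terms of $\eps$. By~\eqref{eq:Qf}, we have $y=f^{-1}(r/s)$ and $rq/x=sp/y$. Hence Proposition~\ref{prop} applies.
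\end{proof}

\section{Proof of Theorem~\ref{thm:diag}}\label{sec:diag}

Take $r=\lceil n/2\rceil$ and $s=\lfloor n/2\rfloor$, so that $b^{r-1}a^s$ is the word in the theorem, and take $\tau=0$. Then $x=y=\log2$, $p=q=1/2$ and $\Delta=(1-\log2)/\log2$. Condition~\eqref{eq:balance} holds for both parities of $n$, because $|r-s|\le1<2\log2$. So~\eqref{eq:final} gives
$$
[b^{r-1}a^s]=\frac{r!\,s!}{2(\log2)^{n+1}\sqrt{\pi s(1-\log2)}}\left(1+O(n^{-1})\right).
$$
By Stirling's formula, $r!\,s!=2^{-n}\sqrt{\pi s}\;n!\,(1+O(n^{-1}))$, and the theorem follows. \qed

\section*{Appendix: Proof of Fact~\ref{fact}}

We use the notation~\eqref{eq:coords}, in which $\tau\mapsto x$ is a decreasing bijection from $\R$ onto $(0,\infty)$. By~\eqref{eq:Qf} we have $f(x)=e^{-\tau}y/x$, and so~\eqref{eq:Delta} gives
$$
D\log f(x)=-1+\frac py+\frac qx=\Delta>0.
$$
Hence $f$ is strictly decreasing. Since $x<e^{-\tau}$, we have $f(x)>y>\tau$, so $f(x)\to\infty$ as $\tau\to\infty$. Replacing $\tau$ by $-\tau$ turns $f(x)$ into its reciprocal, so $f(x)\to0$ as $\tau\to-\infty$. By continuity, $f$ is onto. \qed

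\end{document}
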